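\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{rmds}[thm]{Reminders}
\newtheorem{qn}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\height}{ht}
\def\Q{\mathbb Q}
\def\cO{{\mathcal O}}
\def\fm{{\mathfrak m}}
\def\fp{{\mathfrak p}}
\def\eps{\varepsilon}
\def\lra{\longrightarrow}

\begin{document}

\title[Big test elements for Witt vectors]{Big test elements for Witt vectors,\\
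and the Cohen--Macaulay property of\\ quasi-$F$-regular threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 13A35, 13D45, 13F35; Secondary 13H10, 14B05}
\keywords{Prime characteristic, Witt vectors, local cohomology, test element,
quasi-$F$-regular ring, quasi-test ideal, Cohen--Macaulay ring.}

\begin{abstract}
Let $R$ be an $F$-finite normal domain of prime characteristic $p$. We show
that the top local cohomology modules of the Witt vector modules $W_nR(D)$
have a big test element: one element of $R$ serves for every length $n$, every
prime ideal and every Weil divisor $D$, whether $\Q$-Cartier or not. It
follows, with no $\Q$-Gorenstein hypothesis, that (i) feeble
quasi-$F$-regularity is the same as quasi-$F$-regularity, (ii) the
quasi-$F$-regular locus is open, being defined by an ideal that commutes with
localization and completion, and (iii) every quasi-$F$-regular ring of
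dimension three is Cohen--Macaulay. The last result answers, for threefolds in
all characteristics, a question listed by Kawakami, Takagi and Yoshikawa.
Neither resolution of singularities nor the minimal model program is needed.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{\it Introduction}\label{intro}

Our subject is the construction of test elements for local cohomology modules
of Witt vectors, and the use of such elements in the study of
quasi-$F$-regular rings.

The letter $R$ always stands for an $F$-finite Noetherian normal domain of
prime characteristic $p$ that is not a field. We write $(R,\fm)$ when $R$ is
assumed to be local. Let $L$ be the field of fractions of $R$, let
$R^{\circ}:=R\setminus\{0\}$, and fix a canonical divisor $K$ on
$X:=\Spec(R)$. For a $\Q$-divisor $D$ on $X$ and an integer $n\geq1$, set
\begin{align*}
R(D)&:=\{a\in L^{\times}:\dv a+D\geq0\}\cup\{0\},\\
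W_nR(D)&:=\{(a_0,\ldots,a_{n-1})\in W_n(L):a_i\in R(p^iD)\text{ for all }i\}.
\end{align*}
These modules are linked by the Frobenius $F:W_nR(D)\to W_nR(pD)$, the
Verschiebung $V:W_{n-1}R(pD)\to W_nR(D)$ and the projection
$\rho:W_nR(D)\to R(D)$ onto the first component. The Teichm\"uller
representative of $b\in L$ is written $[b]$. Given a non-zero prime ideal
$\fp$ of height $d$, which we usually omit from the notation, we put
$$
H_n(D):=H^d_{\fp}\bigl(W_nR(D)_{\fp}\bigr).
$$
The {\em tight closure of zero\/} in this module is
$$
T_n(D):=\{\xi\in H_n(D):\text{for some }c\in R^{\circ},\ [c]F^e\xi=0
\text{ for all }e\gg0\}.
$$

Quasi-$F$-splitting was introduced by F. Yobuko \cite{Yob}, and the following
refinements are due to H. Tanaka, J. Witaszek and Yobuko \cite{TWY}; we give
them in the form provided by local duality. A {\em boundary\/} will mean an
effective $\Q$-divisor $\Delta$ with $\lfloor\Delta\rfloor=0$. The pair
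$(R,\Delta)$ is {\em $n$-quasi-$F^e$-split\/} if, at every maximal ideal, each
$\xi\in H_n(K+\Delta)$ with $F^e\xi=0$ satisfies $\rho\xi=0$. It is {\em
$n$-quasi-$F$-regular\/} if, for each $c\in R^{\circ}$, there is a rational
$\eps>0$ such that $\Delta+\eps\dv c$ is a boundary and
$(R,\Delta+\eps\dv c)$ is $n$-quasi-$F^e$-split for all $e$. It is {\em
quasi-$F$-regular\/} if this holds for some $n$, and {\em feebly
quasi-$F$-regular\/} if $n$ is allowed to depend on $c$. When $\Delta=0$ we
apply these words to $R$ itself. The case $n=1$ is strong $F$-regularity.

The basic facts about strong $F$-regularity rest on the following theorem,
which puts no condition on $K$.

\begin{thm}[M. Hochster and C. Huneke {\cite[\S3]{HH}}]\label{in.1}
If $g\in R^{\circ}$ is such that $R_g$ is strongly $F$-regular, then some
power of $g$ is a test element for $R$.
\end{thm}

For $n>1$ there is a good theory when $K+\Delta$ is $\Q$-Cartier. In that
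setting the variants of quasi-$F$-regularity are compared in \cite{TWY}, and
T. Kawakami, T. Takamatsu, Tanaka, Witaszek, Yobuko and S. Yoshikawa
\cite{KTT3} construct quasi-test ideals and prove that $\Q$-Gorenstein
quasi-$F$-regular singularities are klt. So far as we know, the existence of
test elements has remained open without the $\Q$-Cartier hypothesis.

The difficulty is easy to locate. One would like to argue by induction on $n$,
and for this one needs a single element that controls the kernel of
$V:H_{n-1}(p^{e+1}D)\to H_n(p^eD)$ for all $e$. That kernel is an image of
$H^{d-1}_{\fp}(R(p^eD)_{\fp})$. If $D$ is $\Q$-Cartier, these modules fall
into finitely many isomorphism classes, and so have a common non-zero
annihilator. In general they do not.

\begin{ex}\label{in.2}
Let $R$ be the local ring at the vertex of the cone over
$\mathbb P^1\times\mathbb P^1\subseteq\mathbb P^3$, and let $D$ correspond to
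$\cO(1,0)$. For $m\geq2$,
$$
H^2_{\fm}(R(mD))\cong\bigoplus_{j=-m}^{-2}H^0(\mathbb P^1,\cO(m+j))\otimes
H^1(\mathbb P^1,\cO(j)).
$$
The annihilator of this module is $\fm^{m-1}$. Hence no non-zero element
annihilates $H^2_{\fm}(R(p^eD))$ for all $e$.
\end{ex}

Our first main result is that test elements exist nevertheless. We call them
{\em big\/} because one element works for the whole family of modules
$H_n(D)$.

\vspace{0.1in}

\noindent{\bf Theorem.} {\it Let $B$ be a reduced divisor, and let
$g\in R^{\circ}$ vanish on $B$ and be such that $R_g$ is Gorenstein and
strongly $F$-regular. Then some power $t$ of $g$ has the following property.
For every $n$, every non-zero prime $\fp$, and every $\Q$-divisor $D$ whose
fractional part is supported on $B$,
$$
T_n(D)=\{\xi\in H_n(D):[t]F^e\xi=0\text{ for all }e\geq0\}.
$$}

This appears below as Theorem \ref{te.2}. In \S\ref{qt} we draw the following
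consequences from it.

\vspace{0.1in}

\noindent{\bf Theorem.} {\it Let $\Delta$ be any boundary. Then $(R,\Delta)$
is quasi-$F$-regular if and only if it is feebly quasi-$F$-regular. Moreover,
there is an ideal $\tau(R,\Delta)$, whose formation commutes with localization
and completion, such that $(R_{\fp},\Delta_{\fp})$ is quasi-$F$-regular
precisely when $\fp\not\supseteq\tau(R,\Delta)$. In particular, the
quasi-$F$-regular locus is open.}

\vspace{0.1in}

Test elements are also what one uses to show that strongly $F$-regular rings
are Cohen--Macaulay. The corresponding question for Witt vectors is on the list
of open problems in the survey of Kawakami, S. Takagi and Yoshikawa.

\begin{qn}[{\cite[\S7, Problem (2)]{KTY}}]\label{in.3}
Are quasi-$F$-regular singularities Cohen--Macaulay?
\end{qn}

Dimension three is the first case in which there is anything to prove, and we
settle that case in Theorem \ref{cm.4}.

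\vspace{0.1in}

\noindent{\bf Theorem.} {\it If $(R,\fm)$ is quasi-$F$-regular of dimension
three, then $R$ is Cohen--Macaulay, and so is $R(D)$ for every $\Q$-Cartier
Weil divisor $D$.}

\vspace{0.1in}

For $\Q$-Gorenstein threefolds over a perfect field of characteristic $p>5$,
the statement about $R$ follows from \cite{KTT3} together with the theorem of
E. Arvidsson, F. Bernasconi and J. Lacini \cite{ABL} that klt threefolds are
then Cohen--Macaulay. That route is closed when $p\leq5$, since B. Totaro
\cite{Tot} has constructed terminal threefolds that are not Cohen--Macaulay in
characteristics $2$, $3$ and $5$. Our theorem has no restriction on $p$, on
$K$, or on the $F$-finite residue field.

We do not claim that $R$ is Cohen--Macaulay when $d=\dim R\geq4$. In those
dimensions we prove that the non-Cohen--Macaulay locus has codimension at least
four and that $\varprojlim_nH^2_{\fm}(W_nR)=0$. For isolated singularities of
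index prime to $p$ with perfect residue field, we also prove that the modules
$H^i_{\fm}(W_nR)$, $i<d$, have length bounded independently of $n$ (Theorem
\ref{hd.1}).

We avoid the modules of Example \ref{in.2} altogether. A class
$\xi\in H_n(D)$ is studied through the classes $[b]F^j\xi\in H_n(0)$, where
$j\geq0$ and $b\in R(-p^jD)$. Controlling a family of modules by mapping each
Frobenius degree separately into copies of one module is a technique used for
ordinary big test elements by R. Y. Sharp \cite[Theorem 3.2]{Sha}. For Witt
vectors the essential point is the identity
$$
[b]F^{j+1}V=VF[b]F^j,
$$
which transfers the problem of cancelling $V$ from the divisor $D$ to the
divisor $0$. The induction on $n$ in \S\ref{te} then runs as in the
$\Q$-Cartier theory of \cite{KTT3}.

\section{\it Witt vectors and their local cohomology}\label{wv}

\begin{ntn}\label{wv.1}
We write $W_n\cO(D)$ for the sheaf on $X$ associated to $W_nR(D)$, and
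$\cO(D)=\cO(\lfloor D\rfloor)$ for $W_1\cO(D)$. We set $W_0\cO(D):=0$. For a
sheaf $\mathcal G$ of abelian groups on $X$, the symbol
$H^i_{\fp}(\mathcal G)$ denotes the cohomology of its restriction to
$\Spec(R_{\fp})$ with support in the closed point. Thus additive maps of
sheaves act on these groups, and identities between such maps are inherited.
\end{ntn}

\begin{rmds}\label{wv.2}
The ring $R$ is excellent \cite{Kun} and has a dualizing complex
\cite[Remark 13.6]{Gab}. The ring $W_nR$ is Noetherian and has a dualizing
complex, its Frobenius is finite, and $W_nR(D)$ is a finitely generated
$W_nR$-module. See \cite{KTT1} and \cite{TWY} for these foundations.
\begin{enumerate}
\item We have $F(a_i)_i=(a_i^p)_i$ and $[b](a_i)_i=(b^{p^i}a_i)_i$. Thus $[b]$
maps $W_n\cO(D)$ into $W_n\cO(D')$ whenever $\dv b+D'\geq D$, and
$$
FV=VF,\qquad F[b]=[b^p]F,\qquad [b]V=V[b^p],\qquad \rho[b]=b\rho.
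$$
The restriction maps $W_{n'}\cO(D)\to W_n\cO(D)$, for $n'\geq n$, commute with
$F$, $V$ and $[b]$.

\item The exact sequence
$$
0\lra W_{n-1}\cO(pD)\stackrel{V}{\lra}W_n\cO(D)\stackrel{\rho}{\lra}\cO(D)\lra0
$$
yields, for $d=\height\fp$, an exact sequence
$$
H^{d-1}_{\fp}(\cO(D))\stackrel{\delta}{\lra}H_{n-1}(pD)\stackrel{V}{\lra}
H_n(D)\stackrel{\rho}{\lra}H_1(D)\lra0.
$$

\item If $D\leq D'$, then the natural map $H_n(D)\to H_n(D')$ is surjective,
because the cokernel of the inclusion of sheaves is supported in positive
codimension.

\item Let $G$ be a Weil divisor. Since $\Hom_R(R(G),R(K))=R(K-G)$, local
duality shows that an element $\eta\in H_1(G)$ is zero if $s\eta=0$ in
$H_1(K)$ for all $s\in R(K-G)$.

\item Let $M$ be a finitely generated $R$-module. By local duality, some
element of $R^{\circ}$ annihilates $H^i_{\fp}(M_{\fp})$ for all $\fp$ and all
$i<\height\fp$.

\item Let $\Omega$ be the lowest non-zero cohomology module of a dualizing
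complex for $W_nR$, and put $M^{\dagger}:=\Hom_{W_nR}(M,\Omega)$ for a
finitely generated $W_nR$-module $M$. If $E$ is the injective envelope of the
residue field of $W_nR$ at $\fp$, and $d=\height\fp$, then
$H^d_{\fp}(M_{\fp})\cong\Hom((M^{\dagger})_{\fp},E)$, naturally in $M$.
\end{enumerate}
\end{rmds}

It follows from \ref{wv.2}(i) that $F$, $V$, $[b]$ and the restriction maps
all carry tight closures of zero into tight closures of zero.

\begin{ntn}\label{wv.3}
Until the end of \S\ref{qt} we fix a reduced divisor $B$, possibly zero, and an
element $g\in R^{\circ}$ that vanishes on $B$ and is such that $R_g$ is
Gorenstein and strongly $F$-regular. Such elements exist because the regular
locus is open. A $\Q$-divisor is {\em admissible\/} if its fractional part is
supported on $B$. If $D$ is admissible, then so is $pD$.

The ideal $R(K)R(-K-B)$ of $R$ becomes the unit ideal in $R_g$, and so contains
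a power $v$ of $g$. By \ref{wv.2}(v), we can also fix $u\in R^{\circ}$ that
annihilates $H^{d-1}_{\fp}(\cO)$ for every non-zero prime $\fp$, where
$d=\height\fp$.
\end{ntn}

The next lemma is a quantitative form of Theorem \ref{in.1}, and its proof is
that of Hochster and Huneke. An additive map $\phi:R\to R$ is {\em
$p^{-e}$-linear\/} if $\phi(r^{p^e}x)=r\phi(x)$ for all $r,x\in R$.

\begin{lem}\label{wv.4}
There is a power $h$ of $g$ with the following property. For each
$c\in R^{\circ}$ there is an integer $e(c)$ such that, whenever $e\geq e(c)$
and $0\leq a\leq p^{e-e(c)}$, some $p^{-e}$-linear map $\theta:R\to R$
satisfies $\theta(c^a)=h^3$.
\end{lem}

\begin{proof}
Since $R_g$ is $F$-split and $R$ is $F$-finite, there is a $p^{-1}$-linear map
$\phi$ on $R$ such that $h:=\phi(1)$ is a positive power of $g$. Define
$\phi_0(x):=h^2x$ and $\phi_{e+1}(x):=\phi(h^{p-2}\phi_e(x))$. Then $\phi_e$
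is $p^{-e}$-linear and $\phi_e(1)=h^2$ for all $e\geq0$.

Strong $F$-regularity of $R_g$ provides a $p^{-e_1}$-linear map $\psi$ on $R$
that sends $h^2c$ to a power of $g$. After multiplying $\psi$ by a power of
$g$, we may suppose that $\psi(h^2c)=h^{p^{e_2}}$ for some $e_2$. Put
$e(c):=e_1+e_2$ and $\chi:=\phi_{e_2}\psi$, so that $\chi(h^2c)=h^3$. With
$q:=p^{e-e(c)}$, the map $\theta(x):=\chi\bigl(\phi_{e-e(c)}(c^{q-a}x)\bigr)$
has the required property.
\end{proof}

\section{\it Detection of twisted classes by untwisted ones}\label{de}

In this section $\fp$ is any non-zero prime ideal, $c\in R^{\circ}$, and
$\eps$ is a positive real number.

\begin{defi}\label{de.1}
Let $N_n(D;c,\eps)$ be the set of all $\xi\in H_n(D)$ such that
$[c^a]F^e\xi=0$ for some integers $e\geq0$ and $a$ with $0\leq a\leq\eps p^e$.

The pair $(e,a)$ can be replaced by $(e+1,pa)$, and $a$ can be increased up to
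the bound. We may therefore always assume that $e$ is large and that $a\geq1$.
\end{defi}

\begin{lem}\label{de.2}
The following hold.
\begin{enumerate}
\item If $\dv b+D'\geq D$, then $[b]N_n(D;c,\eps)\subseteq N_n(D';c,\eps)$.
Also, $\rho N_n(D;c,\eps)\subseteq N_1(D;c,\eps)$.
\item We have $\xi\in N_n(D;c,\eps)$ if and only if $F\xi\in N_n(pD;c,p\eps)$.
\item If $\eta\in H_{n-1}(0)$ and $V\eta\in N_n(0;c,\eps)$, then
$\eta\in N_{n-1}(0;uc,p\eps)$.
\item If $\eps\leq p^{-e(c)}$, then $h^3$ annihilates $N_1(0;c,\eps)$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (i) and (ii) are immediate from \ref{wv.2}(i).

(iii) Choose $e$ and $a$ with $1\leq a\leq\eps p^e$ and
$0=[c^a]F^eV\eta=V[c^{pa}]F^e\eta$. By \ref{wv.2}(ii), the class
$[c^{pa}]F^e\eta$ lies in the image of $\delta$. The maps $[u^p]$, $[u]$ and
$u$ form an endomorphism of the short exact sequence in \ref{wv.2}(ii), so that
$[u^p]\delta=\delta u=0$. Hence $[(uc)^{pa}]F^e\eta=0$, and
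$pa\leq(p\eps)p^e$.

(iv) Suppose that $c^aF^e\xi=0$, where $e\geq e(c)$ and $a\leq p^{e-e(c)}$. The
map $\theta$ of Lemma \ref{wv.4} extends to the sheaf $\cO$, and its
composition with $c^aF^e$ is multiplication by $h^3$. Hence $h^3\xi=0$.
\end{proof}

Part (iii) was proved only for the divisor $0$. We now introduce a weaker
condition for which the analogous statement holds for all divisors.

\begin{defi}\label{de.3}
We say that $\xi\in H_n(D)$ is {\em $(c,\eps)$-small\/} if
$$
[b]F^j\xi\in N_n(0;c,p^j\eps)\quad\text{for all }j\geq0
\text{ and all }b\in R(-p^jD).
$$
\end{defi}

\begin{lem}\label{de.4}
The following hold for every $\Q$-divisor $D$.
\begin{enumerate}
\item Every element of $N_n(D;c,\eps)$ is $(c,\eps)$-small.
\item If $\xi\in H_n(D)$ is $(c,\eps)$-small, then so is $[r]\xi$ for each
$r\in R$, and $F\xi\in H_n(pD)$ is $(c,p\eps)$-small.
\item If $\eta\in H_{n-1}(pD)$ and $V\eta\in H_n(D)$ is $(c,\eps)$-small, then
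$\eta$ is $(uc,p\eps)$-small.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from Lemma \ref{de.2}(i),(ii). Part (ii) follows from the
definition, since $[b]F^j[r]=[br^{p^j}]F^j$.

(iii) Let $j\geq0$ and $b\in R(-p^{j+1}D)$, so that $[b]F^j\eta\in H_{n-1}(0)$.
By \ref{wv.2}(i),
$$
VF\bigl([b]F^j\eta\bigr)=V[b^p]F^{j+1}\eta=[b]F^{j+1}V\eta.
$$
The right-hand side belongs to $N_n(0;c,p^{j+1}\eps)$, by hypothesis. Lemma
\ref{de.2}(iii) shows that $F([b]F^j\eta)\in N_{n-1}(0;uc,p^{j+2}\eps)$, and
Lemma \ref{de.2}(ii) then gives
$[b]F^j\eta\in N_{n-1}(0;uc,p^j\cdot p\eps)$. This is what had to be proved.
\end{proof}

\section{\it Big test elements}\label{te}

Set $t_1:=h^3v$ and $t:=t_1^2$. Both are powers of $g$.

\begin{prop}\label{te.1}
For each $n\geq1$ and $c\in R^{\circ}$ there is a number $\eps_n(c)>0$,
independent of $\fp$ and of the admissible divisor $D$, such that $[t]$
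annihilates every $(c,\eps_n(c))$-small element of $H_n(D)$.
\end{prop}

\begin{proof}
Define $\eps_1(c):=p^{-e(c)}$ and, for $n>1$,
$$
\eps_n(c):=\min\{\eps_1(c),\ \eps_{n-1}(uc)/p\}.
$$
Let $\xi\in H_n(D)$ be $(c,\eps_n(c))$-small. We first show that
$t_1\rho\xi=0$.

The case $j=0$ of Definition \ref{de.3}, with Lemma \ref{de.2}(i),(iv), shows
that
\begin{equation}\label{eq.1}
h^3b\,\rho\xi=0\ \text{ in }H_1(0)\quad\text{for all }b\in R(-D).
\end{equation}
Write $v=\sum_is_ib_i$ with $s_i\in R(K)$ and $b_i\in R(-K-B)$, and let
$s\in R(K-\lfloor D\rfloor)$. Since $D$ is admissible,
$B+\lfloor D\rfloor\geq D$, and so $sb_i\in R(-D)$. Apply \eqref{eq.1} with
$b=sb_i$, multiply by $s_i$, and sum over $i$. We obtain
$s\,(h^3v\,\rho\xi)=0$ in $H_1(K)$. As $s$ was arbitrary, \ref{wv.2}(iv) gives
$t_1\rho\xi=0$.

This deals with the case $n=1$, and we proceed by induction. If $n>1$, then
$[t_1]\xi=V\eta$ for some $\eta\in H_{n-1}(pD)$, by \ref{wv.2}(ii). By Lemma
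\ref{de.4}(ii),(iii), the class $\eta$ is $(uc,p\eps_n(c))$-small, and hence
$(uc,\eps_{n-1}(uc))$-small. The inductive hypothesis yields $[t_1^2]\eta=0$.
Since $p\geq2$,
$$
[t]\xi=[t_1]V\eta=V[t_1^p]\eta=0.\qedhere
$$
\end{proof}

\begin{thm}\label{te.2}
Let $\fp$ be a non-zero prime, let $n\geq1$, let $D$ be admissible and let
$\xi\in H_n(D)$. The following statements are equivalent:
\begin{enumerate}
\item $\xi\in T_n(D)$;
\item there exists $c\in R^{\circ}$ such that $\xi$ is $(c,\eps)$-small for
every $\eps>0$;
\item $[t]F^e\xi=0$ for all $e\geq0$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) $\Rightarrow$ (ii) If $[c]F^e\xi=0$ for all $e\gg0$, then
$\xi\in N_n(D;c,\eps)$ for every $\eps>0$. Now use Lemma \ref{de.4}(i).

(ii) $\Rightarrow$ (iii) By Lemma \ref{de.4}(ii), each $F^e\xi\in H_n(p^eD)$ is
also $(c,\eps)$-small for every $\eps>0$. Since $p^eD$ is admissible,
Proposition \ref{te.1} applies to it.

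(iii) $\Rightarrow$ (i) This is clear.
\end{proof}

\begin{cor}\label{te.3}
Let $D$ be admissible and let $\eta\in H_n(pD)$. Then $V\eta\in T_{n+1}(D)$ if
and only if $\eta\in T_n(pD)$. In particular, the kernel of
$V:H_n(pD)\to H_{n+1}(D)$ is contained in $T_n(pD)$, and so is annihilated by
$[t]$.
\end{cor}

\begin{proof}
We already know that $V$ preserves tight closures of zero. The converse follows
from Lemma \ref{de.4}(iii) and the equivalence of (i) and (ii) in Theorem
\ref{te.2}.
\end{proof}

\section{\it Quasi-test ideals for arbitrary pair}\label{qt}

In this section $\Delta$ is a boundary, $B:=\Supp\Delta$ and $D:=K+\Delta$.
Thus $R(D)=R(K)$.

\begin{prop}\label{qt.1}
Fix $n\geq1$.
\begin{enumerate}
\item There is an integer $e_0$ such that
$T_n(D)=\bigcap_{j=0}^{e_0}\Ker([t]F^j)$ at every non-zero prime.
\item For each $c\in R^{\circ}$ there exists $\eps_0>0$ such that
$N_n(D;c,\eps_0)\subseteq T_n(D)$ at every non-zero prime.
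\item There is a unique ideal $\tau_n(R,\Delta)$ of $R$ such that, for every
non-zero prime $\fp$,
$$
\tau_n(R,\Delta)R_{\fp}=\bigl(0:_{R_{\fp}}\rho T_n(D)\bigr).
$$
\end{enumerate}
\end{prop}

\begin{proof}
(i) Put $M:=W_nR(D)$, and consider the $W_nR$-linear maps
$$
\alpha_j:=[t]F^j:M\lra F^j_*W_nR(p^jD)\qquad(j\geq0)
$$
between finitely generated modules. Let $S_e\subseteq M^{\dagger}$ be the sum
of the images of $\alpha_0^{\dagger},\ldots,\alpha_e^{\dagger}$. By
\ref{wv.2}(vi),
$$
{\textstyle\bigcap_{j=0}^e}\Ker([t]F^j)\cong
\Hom\bigl((M^{\dagger}/S_e)_{\fp},E\bigr)
$$
as submodules of $H_n(D)$. Since $M^{\dagger}$ is Noetherian, there exists
$e_0$ with $S_e=S_{e_0}$ for all $e\geq e_0$. Now use Theorem \ref{te.2}.

(ii) Take $\eps_0:=p^{-e_0}\eps_n(c)$. If $\xi\in N_n(D;c,\eps_0)$ and
$j\leq e_0$, then $F^j\xi$ is $(c,\eps_n(c))$-small by Lemma \ref{de.4}. Hence
$[t]F^j\xi=0$ by Proposition \ref{te.1}, and part (i) applies.

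(iii) Let $P$ be the image of the map
$R(K)^{\dagger}\to M^{\dagger}/S_{e_0}$ induced by $\rho^{\dagger}$. It is a
finitely generated $R$-module. At $\fp$, the Matlis dual of this map is
$\rho:T_n(D)\to H_1(K)$. Therefore $\rho T_n(D)$ is the Matlis dual of
$P_{\fp}$, and has the same annihilator as $P_{\fp}$. We take
$\tau_n(R,\Delta):=(0:_RP)$. Uniqueness holds because an ideal is determined by
its localizations at the maximal ideals.
\end{proof}

Restriction maps $T_{n+1}(D)$ into $T_n(D)$, so that the ideals
$\tau_n(R,\Delta)$ form an ascending chain. They all contain $t$. We denote
their eventual value by $\tau(R,\Delta)$.

\begin{thm}\label{qt.2}
For each $n\geq1$, the following statements are equivalent:
\begin{enumerate}
\item $(R,\Delta)$ is $n$-quasi-$F$-regular;
\item there exist $e\geq1$ and a rational $\eps\geq p^{-e}$ such that
$\Delta+\eps\dv t$ is a boundary and $(R,\Delta+\eps\dv t)$ is
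$n$-quasi-$F^e$-split;
\item $\rho T_n(K+\Delta)=0$ at every maximal ideal;
\item $\tau_n(R,\Delta)=R$;
\item for each $c\in R^{\circ}$ and all $e\gg0$, we have
$\Ker([c]F^e)\subseteq\Ker\rho$ in $H_n(K+\Delta)$ at every maximal ideal.
\end{enumerate}
\end{thm}

\begin{proof}
(i) $\Rightarrow$ (ii) Apply the definition with $c=t$, and take $e$ large.

(ii) $\Rightarrow$ (iii) Let $\xi\in T_n(D)$, and let $\xi'$ be its image in
$H_n(D+\eps\dv t)$. The inclusion
$W_n\cO(p^eD)\subseteq W_n\cO(p^eD+\dv t)$, followed by the isomorphism
$[t]:W_n\cO(p^eD+\dv t)\to W_n\cO(p^eD)$, is multiplication by $[t]$. Theorem
\ref{te.2} therefore shows that $F^e\xi$ has zero image in $H_n(p^eD+\dv t)$.
Since $p^e\eps\geq1$, it follows that $F^e\xi'=0$. Hence
$\rho\xi=\rho\xi'=0$.

(iii) $\Leftrightarrow$ (iv) This follows from Proposition \ref{qt.1}(iii).

(iii) $\Rightarrow$ (i) Let $c\in R^{\circ}$, and let $\eps_0$ be as in
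Proposition \ref{qt.1}(ii). Choose a rational $\eps$ with
$0<2\eps\leq\eps_0$ such that $\Delta+\eps\dv c$ is a boundary. Suppose that
$\xi'\in H_n(D+\eps\dv c)$ and $F^e\xi'=0$. We may increase $e$ so that
$a:=\lceil\eps p^e\rceil\leq2\eps p^e$. By \ref{wv.2}(iii), the class $\xi'$ is
the image of some $\xi\in H_n(D)$. Multiplication by $[c^a]$ on
$W_n\cO(p^eD)$ factors through the inclusion into
$W_n\cO(p^eD+p^e\eps\dv c)$, and so $[c^a]F^e\xi=0$. Thus
$\xi\in N_n(D;c,\eps_0)\subseteq T_n(D)$, and $\rho\xi'=\rho\xi=0$.

(iii) $\Leftrightarrow$ (v) If $p^{-e}\leq\eps_0$, then
$\Ker([c]F^e)\subseteq N_n(D;c,\eps_0)\subseteq T_n(D)$. For the converse, use
$T_n(D)\subseteq\Ker([t]F^e)$.
\end{proof}

\begin{cor}\label{qt.3}
If $(R,\Delta)$ is feebly quasi-$F$-regular, then it is quasi-$F$-regular. This
remains true even if $n$ is allowed to depend on $e$ as well as on $c$.
\end{cor}

\begin{proof}
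Either hypothesis gives \ref{qt.2}(ii) for some $n$.
\end{proof}

In the next statement, a field is regarded as $n$-quasi-$F$-regular for all
$n$.

\begin{cor}\label{qt.4}
The ideals $\tau_n(R,\Delta)$ and $\tau(R,\Delta)$ commute with localization.
The pair $(R_{\fp},\Delta_{\fp})$ is $n$-quasi-$F$-regular (respectively,
quasi-$F$-regular) if and only if $\fp$ does not contain $\tau_n(R,\Delta)$
(respectively, $\tau(R,\Delta)$). In particular, the quasi-$F$-regular locus is
open, and one value of $n$ serves at all of its points.
\end{cor}

\begin{proof}
The module $T_n(D)$ at $\fp$ depends only on $(R_{\fp},\Delta_{\fp})$. The
claims therefore follow from Proposition \ref{qt.1}(iii), and from Theorem
\ref{qt.2} applied to $R_{\fp}$.
\end{proof}

\begin{cor}\label{qt.5}
Suppose that $(R,\fm)$ is local, and let $\widehat\Delta$ be the pull-back of
$\Delta$ to the completion. Then
$\tau_n(\widehat R,\widehat\Delta)=\tau_n(R,\Delta)\widehat R$ for all $n$.
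\end{cor}

\begin{proof}
The ring $\widehat R$ is an $F$-finite normal domain, and $R\to\widehat R$ is
regular. Hence $K$ pulls back to a canonical divisor, prime divisors pull back
to reduced divisors, and $R(G)\otimes_R\widehat R=\widehat R(\widehat G)$ for
every $\Q$-divisor $G$. By \ref{wv.2}(ii), the five lemma and induction on $n$,
the inclusion $W_nR(G)\subseteq W_n\widehat R(\widehat G)$ induces isomorphisms
on all local cohomology modules at the maximal ideal. These commute with $F$,
with $\rho$, and with $[c]$ for $c\in R$.

Choose $g$ in \ref{wv.3} so that $R_g$ is regular. Then $\widehat R_g$ is
regular too. A sufficiently high power of $g$ can be used for both rings in
\ref{te.2}(iii), and so the two modules $T_n(D)$ coincide. Thus
$\tau_n(\widehat R,\widehat\Delta)$ is the annihilator in $\widehat R$ of the
Matlis dual of the module $P$ in the proof of Proposition \ref{qt.1}. This
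annihilator is $(0:_RP)\widehat R$.
\end{proof}

\section{\it Injectivity of the Verschiebung}\label{ve}

\begin{ntn}\label{ve.1}
From now on, unless otherwise stated, $(R,\fm)$ is local of dimension $d$ and
is $n_0$-quasi-$F$-regular. We take $\fp=\fm$, and {\em all divisors are Weil
divisors}. The results also apply to a ring that carries a quasi-$F$-regular
pair $(R,\Delta)$, because $T_n(K)$ maps into $T_n(K+\Delta)$ compatibly with
$\rho$.
\end{ntn}

\begin{lem}\label{ve.2}
For every divisor $D$ and every $n\geq1$, the restriction map
$T_{n+n_0-1}(D)\to H_n(D)$ is zero.
\end{lem}

\begin{proof}
Let $m\geq n_0$ and $\xi\in T_m(D)$. For each $s\in R(K-D)$ we have
$[s]\xi\in T_m(K)$, and so $s\rho\xi=0$ by Theorem \ref{qt.2}. Hence
$\rho\xi=0$, by \ref{wv.2}(iv). It follows from \ref{wv.2}(ii) and Corollary
\ref{te.3} that
$$
T_m(D)=VT_{m-1}(pD)\quad\text{for all }D\text{ and all }m\geq n_0,
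$$
where $T_0(pD):=0$. On using this $n$ times, we see that $T_{n+n_0-1}(D)$ lies
in the image of $V^n$. That image is killed by restriction to length $n$.
\end{proof}

\begin{thm}\label{ve.3}
For every divisor $D$ and every $n\geq1$, the map $V:H_n(pD)\to H_{n+1}(D)$ is
injective, and
$$
\rho:H^{d-1}_{\fm}(W_nR(D))\lra H^{d-1}_{\fm}(R(D))
$$
is surjective.
\end{thm}

\begin{proof}
It is enough to show that all the connecting maps
$\delta_n:H^{d-1}_{\fm}(R(D))\to H_n(pD)$ of \ref{wv.2}(ii) vanish. Put
$n':=n+n_0-1$. Restriction gives a morphism between the short exact sequences
that define $\delta_{n'}$ and $\delta_n$, and it is the identity on $\cO(D)$.
Hence $\delta_n$ is $\delta_{n'}$ followed by restriction. The image of
$\delta_{n'}$ is the kernel of $V$, which lies in $T_{n'}(pD)$ by Corollary
\ref{te.3}. Lemma \ref{ve.2} now shows that $\delta_n=0$.
\end{proof}

\section{\it Quasi-$F$-regular rings of dimension three}\label{cm}

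\begin{ntn}\label{cm.0}
We keep Notation \ref{ve.1}. Up to and including Theorem \ref{cm.4} we assume
that $d\geq3$. Let $U:=X\setminus\{\fm\}$. For $i\geq1$ we identify
$H^i(U,W_n\cO(D))$ with $H^{i+1}_{\fm}(W_nR(D))$. Multiplication in $W_n(L)$
maps $W_n\cO(D)\times W_n\cO(D')$ into $W_n\cO(D+D')$; this can be checked at
the primes of height one, where the divisors are principal. We therefore have
cup products, and $F$ and $\rho$ are multiplicative for them. Let
$$
Z^i_n(D):=\rho\bigl(H^i(U,W_n\cO(D))\bigr)\subseteq H^i(U,\cO(D))
$$
be the $R$-submodule of classes that lift to length $n$. By Theorem \ref{ve.3},
\begin{equation}\label{eq.2}
Z^{d-2}_n(D)=H^{d-2}(U,\cO(D))\quad\text{for all }n\text{ and all }D.
\end{equation}
\end{ntn}

\begin{prop}\label{cm.1}
Let $D$ be $\Q$-Cartier, let $n\geq n_0$, and let $i,j\geq1$ satisfy
$i+j=d-1$. Then $Z^i_n(D)\cdot Z^j_n(K-D)=0$ in $H^{d-1}(U,\cO(K))$.
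\end{prop}

\begin{proof}
The modules $R(p^eD)$, for $e\geq0$, fall into finitely many isomorphism
classes. Since $i+1<d$, it follows from \ref{wv.2}(v) that some
$c\in R^{\circ}$ annihilates $H^i(U,\cO(p^eD))$ for all $e$. By induction on
$n$, using \ref{wv.2}(ii) and $[c]V=V[c^p]$, the element $[c^n]$ annihilates
$H^i(U,W_n\cO(p^eD))$ for all $e$.

Let $\xi\in H^i(U,W_n\cO(D))$ and $\xi'\in H^j(U,W_n\cO(K-D))$. Then
$\xi\xi'\in H_n(K)$, and
$$
[c^n]F^e(\xi\xi')=([c^n]F^e\xi)(F^e\xi')=0\quad\text{for all }e.
$$
Hence $\xi\xi'\in T_n(K)$, and $(\rho\xi)(\rho\xi')=\rho(\xi\xi')=0$ by Theorem
\ref{qt.2}.
\end{proof}

We shall combine this with a standard form of duality on the punctured
spectrum. The lemma does not use quasi-$F$-regularity.

\begin{lem}\label{cm.2}
Let $G$ be a divisor, and let $i,j\geq1$ satisfy $i+j=d-1$. Assume either that
$i=1$ or that $\cO(G)$ is Cohen--Macaulay on $U$. Then, for each non-zero
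$\alpha\in H^i(U,\cO(K-G))$, there exists $\beta\in H^j(U,\cO(G))$ with
$\alpha\beta\neq0$.
\end{lem}

\begin{proof}
Let $\omega^{\bullet}$ be the normalized dualizing complex of $R$, and put
$A:=\RHom_R(R(G),\omega^{\bullet})$. The lowest cohomology module of $A$ is
$R(K-G)$, in degree $-d$. The cone of $R(K-G)[d]\to A$ has cohomology only in
degrees greater than $-d$, and it vanishes on $U$ if $\cO(G)$ is
Cohen--Macaulay there. Under either hypothesis, therefore, the map
$$
H^i(U,\cO(K-G))\lra H^{i-d}(U,A)=H^{-j-1}(U,A)
$$
is injective.

The complex $\mathrm R\Gamma_{\fm}(A)\cong\RHom_R(R(G),E_R(R/\fm))$ has
cohomology only in degree $0$. Since $j\geq1$, the restriction map
$H^{-j-1}(A)\to H^{-j-1}(U,A)$ is bijective. Thus $\alpha$ determines a
non-zero morphism $R(G)\to\omega^{\bullet}[-j-1]$ in the derived category. By
local duality, the induced map
$H^{j+1}_{\fm}(R(G))\to H^0_{\fm}(\omega^{\bullet})$ is non-zero.

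The connecting map $H^j(U,\cO(G))\to H^{j+1}_{\fm}(R(G))$ is bijective, and so
the induced map $H^j(U,\cO(G))\to H^{-1}(U,\omega^{\bullet})$ is non-zero as
well. Up to sign, the latter is cup product with $\alpha$, followed by the
natural map $H^{d-1}(U,\cO(K))\to H^{-1}(U,\omega^{\bullet})$.
\end{proof}

\begin{thm}\label{cm.3}
Let $D$ be $\Q$-Cartier. Then
$\rho:H^2_{\fm}(W_nR(D))\to H^2_{\fm}(R(D))$ is zero for all $n\geq n_0$.
Consequently, $\varprojlim_nH^2_{\fm}(W_nR(D))=0$.
\end{thm}

\begin{proof}
Let $\alpha\in Z^1_n(D)$. By \eqref{eq.2}, applied to the divisor $K-D$, every
$\beta\in H^{d-2}(U,\cO(K-D))$ belongs to $Z^{d-2}_n(K-D)$. Hence
$\alpha\beta=0$ for all such $\beta$, by Proposition \ref{cm.1}. Lemma
\ref{cm.2}, with $G=K-D$ and $i=1$, shows that $\alpha=0$.

The same applies to each $p^eD$. Therefore
$$
V:H^2_{\fm}(W_{m-1}R(p^{e+1}D))\lra H^2_{\fm}(W_mR(p^eD))
$$
is surjective whenever $m\geq n_0$. As in Lemma \ref{ve.2}, it follows that
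restriction from length $n+n_0-1$ to length $n$ is zero.
\end{proof}

Even when $D=0$, this proof uses Theorem \ref{ve.3} for the divisor $K$, which
need not be $\Q$-Cartier.

\begin{thm}\label{cm.4}
Suppose that $(R,\fm)$ is quasi-$F$-regular of dimension three. Then $R(D)$ is
a Cohen--Macaulay module for every $\Q$-Cartier Weil divisor $D$. In
particular, $R$ is Cohen--Macaulay.
\end{thm}

\begin{proof}
The module $R(D)$ is reflexive, and so has depth at least $2$. The map
$$
\rho:H^2_{\fm}(W_{n_0}R(D))\lra H^2_{\fm}(R(D))
$$
is surjective by Theorem \ref{ve.3}, since $2=d-1$, and it is zero by Theorem
\ref{cm.3}. Hence $H^2_{\fm}(R(D))=0$.
\end{proof}

\begin{cor}\label{cm.5}
If $R$ is quasi-$F$-regular, but not necessarily local, then its
non-Cohen--Macaulay locus has codimension at least four.
\end{cor}

\begin{proof}
Normal local rings of dimension at most two are Cohen--Macaulay. At the primes
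of height three, use Corollary \ref{qt.4} and Theorem \ref{cm.4}.
\end{proof}

\begin{rmk}\label{cm.6}
It follows that none of the non-Cohen--Macaulay terminal threefolds in
\cite{Tot} is quasi-$F$-regular.
\end{rmk}

\section{\it Bounded lengths in higher dimensions}\label{hd}

When the lower local cohomology has finite length, Proposition \ref{cm.1} says
that at most half of it lifts to the Witt vectors. We finish by exploiting this
observation. We use the notation of \ref{cm.0}, and write $\ell$ for length.

\begin{thm}\label{hd.1}
Suppose that $(R,\fm)$ is quasi-$F$-regular of dimension $d\geq3$, with perfect
residue field. Assume that the class of $K$ has finite order prime to $p$, and
that $\cO(mK)$ is Cohen--Macaulay on $U$ for every integer $m$. (The last
condition holds if $R$ has an isolated singularity.)

Then there is an integer $\lambda$ such that
$\ell(H^i_{\fm}(W_nR))\leq\lambda$ for all $n$ and all $i<d$. In particular,
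$p^{\lambda}$ annihilates all these modules. Moreover,
$$
\sum_{i<d}(-1)^i\ell(H^i_{\fm}(R))=0.
$$
\end{thm}

\begin{proof}
Let $\Gamma$ be the subgroup of the class group generated by $K$. Linearly
equivalent divisors have isomorphic sheaves $W_n\cO(D)$, through multiplication
by a Teichm\"uller representative, and so we may sum lengths over
$D\in\Gamma$. Both $D\mapsto pD$ and $D\mapsto K-D$ permute $\Gamma$.

For $D\in\Gamma$ and $1\leq i\leq d-2$, the module $H^i(U,\cO(D))$ has finite
length, by local duality. Restriction of scalars along $F$ preserves length,
because the residue field is perfect. The map
$H^0(U,W_n\cO(D))\to H^0(U,\cO(D))$ is surjective, by use of Teichm\"uller
representatives. In view of \eqref{eq.2}, we obtain an exact sequence of
modules of finite length
\begin{multline}\label{eq.3}
0\to H^1(U,W_{n-1}\cO(pD))\to H^1(U,W_n\cO(D))\to H^1(U,\cO(D))\to\cdots\\
\cdots\to H^{d-2}(U,W_n\cO(D))\to H^{d-2}(U,\cO(D))\to0.
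\end{multline}
With sums taken over $D\in\Gamma$ and $1\leq i\leq d-2$, put
$$
\lambda_n:=\sum\ell\bigl(H^i(U,W_n\cO(D))\bigr)\quad\text{and}\quad
z_n:=\sum\ell\bigl(Z^i_n(D)\bigr).
$$
In the sequences \eqref{eq.3}, the images of the maps $\rho$ have total length
$z_n$. The kernels of the maps $V$ are isomorphic to the cokernels of the maps
$\rho$, and so have total length $\lambda_1-z_n$. Hence
$$
\lambda_n=\lambda_{n-1}-(\lambda_1-z_n)+z_n=\lambda_{n-1}+2z_n-\lambda_1.
$$

Now let $n\geq n_0$ and $i+j=d-1$. Since $R$ is normal,
$H^{d-1}(U,\cO(K))\cong E_R(R/\fm)$. By Proposition \ref{cm.1} and Lemma
\ref{cm.2}, cup product embeds $Z^i_n(K-D)$ in the Matlis dual of
$H^j(U,\cO(D))/Z^j_n(D)$. On summing over $D$ and $j$, we find that
$z_n\leq\lambda_1-z_n$. Therefore $\lambda_n\leq\lambda_{n-1}$ for all
$n\geq n_0$, and the sequence $(\lambda_n)$ is bounded. Since
$H^i_{\fm}(W_nR)=0$ for $i\leq1$, the first claim follows.

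Finally, put $\chi_n:=\sum_{i<d}(-1)^i\ell(H^i_{\fm}(W_nR))$. The sequence
\eqref{eq.3} for $D=0$ shows that $\chi_n=\chi_{n-1}+\chi_1$, so that
$\chi_n=n\chi_1$. As $(\chi_n)$ is bounded, $\chi_1=0$.
\end{proof}

\end{document}
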